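# Broken ergodicity, priming, and sharp voltage thresholds for reservoir computing with memristive networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that memristive networks work best as reservoir computers when they are bistable, non-ergodic and suitably primed. We prove a sharp form of this statement for the standard model of $N$ noisy memristors, whose devices are bistable between two voltages $V_c<V_c^*$. Below $V_c$, the memory capacity of every network is at most logarithmic in $N$. Between $V_c$ and $V_c^*$ this remains true for every unprimed network, but there are purely memristive networks whose capacity after one priming pulse is proportional to $N$. Above $V_c^*$, such networks need no priming. The same two thresholds govern the nonlinear capacities of every order. Below $V_c^*$, the memory capacity of any network is bounded by its two-replica Thirumalai-Mountain metric, so extensive memory requires broken ergodicity. The results hold for sizes and times up to an exponential in the inverse noise variance.

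## I. Introduction

A memristive network is a circuit of resistors whose values depend on the currents they have carried. Such networks can be self-assembled from nanowires or nanoparticles, and they are studied as physical substrates for reservoir computing (RC) [1]. They undergo conductance transitions as the voltage is varied [2,3], and it is natural to ask whether these transitions help computation.

Baccetti, Zhu, Kuncic and Caravelli [4] approached this question through ergodicity. In simulations of a toy model and of a nanowire model, they found that prediction errors are smallest near the transition between two stable states, where the Thirumalai-Mountain (TM) metric stops decaying. They also found that the nanowire network must first be primed by a DC pulse. Their evidence is numerical. It leaves open how large the gain can be, where exactly it begins, and whether non-ergodicity is necessary for it.

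The closest analytical work is that of Sheldon, Kolchinsky and Caravelli [5]. They proved fading memory for the noiseless toy model at sufficiently small input. They obtained linear and quadratic capacities proportional to the system size by using inductors and capacitors. The quadratic capacity of their purely memristive reservoirs did not scale in this way.

Here we answer the three questions for the toy model. We prove upper bounds valid for every topology and drive, and we construct circuits showing that the voltage thresholds in these bounds are exact. The circuits contain only identical memristors. They reach extensive capacity at any prescribed order, in the presence of noise.

Several ingredients have precedents. For neural networks, noise is known to limit memory [6], random connectivity can make it logarithmic [7], and error-correcting feedforward chains can make it nearly extensive [8]. Memory ceilings have also been derived for noisy quantum reservoirs [9]. Our upper bounds use coupling by change of measure [10]. Our circuits borrow from memristive implication logic [11,12], from metastable memristive lines [13], and from the multiphase clocking of parametrons [14]. Unlike the logic of [11,12], they never switch a device between its two stable states while computing. This is what lets them work at any voltage above $V_c$.

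Section II defines the measures of memory and ergodicity, and Sec. III the circuits. Section IV states the results, and Sec. V discusses their scope. The proofs are in the appendices.

## II. Memory, capacity and the Thirumalai-Mountain metric

Consider a reservoir with state $x(t)\in[0,1]^N$. The input is a sequence of independent fair bits $u_1,u_2,\dots$, with $u_n$ applied during $[(n-1)T,nT)$. The input, the noise and the initial state are independent.

At time $nT$ we ask the reservoir for products of past inputs,
$$
Y_I=\prod_{k\in I}(2u_{n-k}-1),\qquad \emptyset\ne I\subset\{0,\dots,n-1\}.
$$
Following Dambre et al. [15], the capacity for one target and the total capacity of order $p$ are
$$
C[Y_I]=1-\min_{\theta_0,\theta}\mathbb E\big(Y_I-\theta_0-\theta\cdot x(nT)\big)^2,\qquad
\mathcal C_p=\sum_{|I|=p}C[Y_I].\tag{1}
$$
Thus $\mathcal C_1$ is the usual memory capacity. The $Y_I$ are orthonormal, so Bessel's inequality gives $\mathcal C_p\le N$. A capacity proportional to $N$ is called extensive.

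Let $\bar x_e(t)=t^{-1}\int_0^t x_e\,ds$. The TM metric used in [4] for the toy model is the mean square deviation of the $\bar x_e(t)$ from an instantaneous average over the network. It is never smaller than the variance of $\bar x_e(t)$ across devices. It can therefore have a plateau merely because different devices carry different mean currents.

To isolate dependence on the initial state, we use the two-replica form of the metric, which also goes back to [16]:
$$
D(t)=\frac1N\sum_{e=1}^N\big[\bar x_e(t)-\bar x^0_e(t)\big]^2 .\tag{2}
$$
Here $x^0$ is a copy of the reservoir that starts from $x=0$ and receives the same input and noise. A plateau of $D$ means that ergodicity is effectively broken on the time scale observed.

## III. Models of memristive devices

### A. Memristive network toy model

We use the network equation of Caravelli, Traversa and Di Ventra [17], with the noise added in [4]. In reduced units a device has resistance $R(x)=1-\chi x$, and
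$$
dx_e=f_e\,dt+\sigma\,dW_e+d\ell_e,\qquad f=i-x,\qquad i=(I-\chi\mathcal PX)^{-1}\mathcal PS(t).\tag{3}
$$
Here $X=\mathrm{diag}(x)$, and $\mathcal P$ is the orthogonal projector on the cycle space of the circuit. The $W_e$ are independent Brownian motions, and $d\ell_e$ is reflection at the hard boundaries $0$ and $1$. The generators $S(t)$ may be any bounded function of time and of the current bit. The drift is Lipschitz in $x$ (Lemma 1), so (3) has a unique strong solution [18].

With $v_e=R(x_e)i_e$ the voltage across device $e$, the drift is
$$
f_e=\frac{v_e-g(x_e)}{R(x_e)},\qquad g(x)=x(1-\chi x).\tag{4}
$$
We take $1/2<\chi<1$. Then $g$ has its maximum at $x_*=1/(2\chi)<1$. A device at constant voltage has two stable states, one below $x_*$ and one at $x=1$, when that voltage lies between
$$
V_c=g(1)=1-\chi\qquad\text{and}\qquad V_c^*=g(x_*)=\frac1{4\chi}.
$$
For the value $\chi=0.9$ used in [4], these are $1/10$ and $5/18$.

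The **load** of a driven network is the supremum of $|v_e|$ over devices, states, inputs and times $t\ge0$. A network is **unprimed** if $x_e(0)\le x_*$ for every $e$.

A circuit driven through electrodes takes the form (3) once the electrodes are merged and their potentials are moved into generators on the adjacent edges. Every node potential lies between the extreme electrode potentials. So if these stay in an interval of width $V$, the load is at most $V$, whatever the topology.

### B. Clocked memristive chains

A chain with $L$ stages has nodes $-1,0,\dots,4L+1$. For $0\le j\le4L+1$, one memristor, called **cell** $j$, joins nodes $j-1$ and $j$. It is oriented from its even node to its odd node. Stage $l$ consists of cells $4l-3,\dots,4l$. Cells $0$ and $4L+1$ are guards.

Each node $j$ is tied by a **lead** of $K$ parallel memristors to an electrode at potential
$$
(-1)^j\big[V/2-d_j(t)\big].
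$$
If the leads had no resistance, cell $j$ would see the nominal voltage $U_j=V-d_{j-1}-d_j$.

Each period $T$ is divided into four phases of length $T_0=T/4$. In phase $r\in\{1,2,3,4\}$, the nodes $j\equiv r-1,r\pmod 4$ have $d_j=(V-U(t))/2$, and the others have $d_j=0$. The waveform $U(t)$ is close to $V_c$ and is given in Appendix C. There are two exceptions:

- The end nodes $-1$ and $4L+1$ always have $d_j=0$.
- The chain has a pattern $J\subset\{1,\dots,L\}$. For $l\in J$, the value of $d_{4l-3}$ in phase 1 is multiplied by the current bit $u_n$.

A cell is **active** in a phase if both its nodes have $d_j\neq0$, and **passive** otherwise.

The network $\mathcal N(L,p)$ contains one chain for each pattern with $1\in J$ and $|J|\le p$. There are at most $L^{p-1}$ such patterns, so
$$
N\le 7(K+1)L^p .\tag{5}
$$
All chains share the same six electrodes. Only one electrode depends on the input, and it does so affinely.

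To **prime** the network, we fix any $V_p>V_c^*$ and hold the electrode of each node $j$ at $(-1)^jV_p/2$ during $[-2K,0]$. This pulse serves only to prepare the state at time $0$.

After priming, the cells rest near $x=1$. An active cell is biased at the voltage where this state loses stability. Its left neighbour shifts that voltage by an amount of order $1/K$, which decides whether the cell begins to slide away from $x=1$. The instability amplifies the decision. The next phase reads it and pulls the cell back before it leaves its basin.

## IV. Ergodicity, reservoir computing and the bistable window

### A. Arbitrary networks

**Theorem 1.** *Let $V<V_c^*$, $T>0$ and $p\ge1$. There are constants $A,c>0$, depending only on $\chi,V,T,p$, with the following property. Take any orthogonal projector $\mathcal P$ and any drive of load at most $V$. Suppose that $0<\sigma\le1/2$ and $N,n\le e^{c/\sigma^2}$.*

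*(a) If the network is unprimed, or if $V<V_c$ and the initial state is arbitrary, then*
$$
\mathcal C_p\le A\ln^p(N/\sigma).\tag{6}
$$

*(b) For every initial state and every $0<t\le nT-A\ln(2N)$,*
$$
\mathcal C_1\le \frac{A\ln(2N)}{\sigma^2}\,\big[1+N\,\mathbb E D(t)\big].\tag{7}
$$

*(c) If $V<V_c$, then $D(t)\le A/t^2$ for all $t\le nT$, except with probability $Ae^{-c/\sigma^2}$.*

*The bounds (6) and (7) also hold if arbitrary nonlinear readouts are allowed in (1).*

The proof of (a) shows that inputs are forgotten after a time
$$
\kappa^{-1}\big[\ln(\sqrt N/\sigma)+O(1)\big],\qquad \kappa=1-V/V_c^* .
$$
The rate $\kappa$ does not depend on size or topology, and it vanishes at $V_c^*$.

### B. Primed chains

**Theorem 2.** *Let $V>V_c$, $p\ge1$ and $0<\eta<1$. There are a waveform $U$ and constants $K,T,n_0,c,\sigma_0$, depending only on $\chi,V,V_p,p,\eta$, with the following property. For every $L\ge p$, the network $\mathcal N(L,p)$ has load at most $V$. Suppose that $0<\sigma\le\sigma_0$ and $N,n\le e^{c/\sigma^2}$.*

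*(a) If the network is primed and $n\ge L$, then $C[Y_I]\ge1-\eta$ for all $I\subset\{0,\dots,L-1\}$ with $1\le|I|\le p$. In particular,*
$$
\mathcal C_p\ge\frac{1-\eta}{7(K+1)p^p}\,N .\tag{8}
$$

*(b) If $V>V_c^*$, the same holds without priming, from every initial state, for $n\ge L+n_0$.*

*(c) If $V<V_c^*$ and the network is primed, then, except with probability $e^{-c/\sigma^2}$,*
$$
D(t)\ge\frac{(1-x_*)^2}{4(2K+1)}\qquad\text{for all }0<t\le nT .
$$

### C. The phase diagram

Together the theorems give the best capacity $\mathcal C_p$ attainable at each load. The entries hold in the range $N,n\le e^{c/\sigma^2}$, after the transient needed to load the inputs.

| Load | Unprimed | Primed |
|---|---|---|
| $V<V_c$ | $O(\ln^p(N/\sigma))$ | $O(\ln^p(N/\sigma))$ |
| $V_c<V<V_c^*$ | $O(\ln^p(N/\sigma))$ | $\Theta(N)$ |
| $V>V_c^*$ | $\Theta(N)$ | $\Theta(N)$ |

In the middle row, one circuit under one drive shows both behaviours, depending only on its initial state. For $N$ near the top of the allowed range, its capacity is $O(\sigma^{-2p})$ when unprimed and exponential in $\sigma^{-2}$ when primed.

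Equation (7) is a quantitative form of the link between ergodicity and performance proposed in [4]. Below $V_c^*$, a memory capacity proportional to $N$ forces $\mathbb ED(t)$ to remain at least of order $\sigma^2/\ln N$, once $N$ is large compared with $\sigma^{-2}\ln N$.

The linear dependence on $ND$ in (7) cannot be improved. Take a primed network $\mathcal N(L,1)$ with $N_1$ devices, and add idle devices that start at $0$ and have both terminals on one electrode. They agree in the two replicas, so $ND\le N_1$, while $\mathcal C_1$ is proportional to $N_1$.

Above $V_c^*$ the link ends. By Theorem 2(b), a network can then have extensive capacity and still give the same outputs, up to the readout error, from every initial state.

## V. Conclusions

The two voltages that bound the bistability of a single memristor are exactly the two computational thresholds for networks of them. Extensive capacity first becomes possible at $V_c$, where it requires priming, and where extensive memory requires broken ergodicity. It becomes possible without priming at $V_c^*$. At the same points, purely memristive circuits attain the optimal scaling with $N$ at every order.

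The upper bounds apply to all networks, including random ones, but the lower bounds use designed, clocked circuits. We do not show that a self-assembled network attains extensive capacity, and we do not compute the Mackey-Glass errors of [4]. The constants are not optimized, and the admissible noise $\sigma_0$ is small. The behaviour exactly at the thresholds, and the corresponding statement for the nanowire junction model, remain open.

## Appendix A: Two estimates

Throughout, $\rho=1-\chi$, so that $\rho\le R\le1$. Norms are Euclidean.

**Lemma 1.** *Let the load be at most $V$, and compare two states $x,y$ under the same generators. Then*
$$
\|i(x)-i(y)\|\le\chi V\rho^{-2}\|x-y\| .
$$
*If moreover $x_e,y_e\le x_*$ on a set $B$ of devices, and $x_e=y_e$ outside $B$, then*
$$
\langle x-y,f(x)-f(y)\rangle\le-\kappa\|x-y\|^2,\qquad\kappa=1-4\chi V .
$$

*Proof.* By (3), $i$ lies in the range of $\mathcal P$, and $\mathcal P(I-\chi X)i=\mathcal PS$. Hence $\psi=i(x)-i(y)$ is orthogonal to the difference of the two voltage vectors. This reads
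$$
\sum_eR(x_e)\psi_e^2=\chi\sum_e(x_e-y_e)\,i_e(y)\,\psi_e .
$$
The first claim follows from $R\ge\rho$ and $|i_e|\le V/\rho$.

For the second, only $e\in B$ contributes on the right. On $B$ we have $R\ge1/2$ and $|i_e(y)|\le2V$. So the restriction of $\psi$ to $B$ satisfies $\|\psi_B\|\le4\chi V\|x-y\|$. Since $f=i-x$, the claim follows. ∎

For $\delta>0$, call the noise **quiet** on a time interval if
$$
\sigma|W_e(s')-W_e(s)|\le\delta(1+|s'-s|)
$$
for all $e$ and all $s,s'$ in that interval.

On an interval $[0,t]$, it suffices that $\sigma W_e$ stay within $\delta/2$ of its starting value on each window $[m,m+2]$, for $m=0,\dots,\lfloor t\rfloor$. By the Gaussian maximal inequality, quietness fails with probability at most
$$
q(t)=2N(t+1)\,e^{-\delta^2/16\sigma^2}.\tag{A1}
$$

**Lemma 2.** *Let $y$ be $x_e$ or $1-x_e$, and let the noise be quiet on $[s_0,s_1]$. Suppose that the drift of $y$ is at most $-\mu$ whenever $y\in[a,a']$, where $a\ge0$ and $\mu\ge2\delta$. Suppose also that $a'=1$ or $\max\{a,y(s_0)\}+\delta<a'$. Then on $[s_0,s_1]$,*
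$$
y(s)\le\max\{a,\;y(s_0)-\mu(s-s_0)/2\}+\delta .
$$

*Proof.* Consider a time $s$ up to which $y\le a'$. Let $s'$ be the last time in $[s_0,s]$ with $y\le a$, or $s_0$ if there is none. On $(s',s]$ there is no reflection at $0$, and reflection at $1$ only lowers $y$. Therefore
$$
y(s)\le y(s')-\mu(s-s')+\delta(1+s-s'),
$$
which gives the bound. If $a'<1$, the bound is below $a'$, so by continuity $y$ never reaches $a'$. ∎

## Appendix B: Proof of Theorem 1

In this appendix $A$ denotes constants depending only on $\chi,V,T,p$.

### 1. Latched devices

Since $V<g(x_*)$, we can fix $0<w\le(1-x_*)/4$ and $0<\mu<1$ such that $g\ge V+\mu$ on $[x_*-w,x_*+3w]$. If $V<V_c$, we choose them so that this holds on all of $[x_*-w,1]$. By (4), the drift is at most $-\mu$ on that interval, whatever the other devices do.

Put $\delta=\min\{w,\mu\}/2$ and $t_0=2/\mu$. Call a device **latched** if $x_e>x_*+2w$. If $V<V_c$, we call no device latched. For quiet noise, Lemma 2 gives three facts:

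- **(F1)** A device that is not latched at time $s$ has $x_e\le x_*$ from time $s+t_0$ on.
- **(F2)** A device that starts with $x_e\le x_*$ always has $x_e\le x_*+w/2$.
- **(F3)** A device that is latched at time $s$ had $x_e>x_*+w$ throughout $[0,s]$.

Let $M(s)$ be the number of latched devices. Apply (F3) to $x$ and (F2) to $x^0$. Each latched device then has $\bar x_e-\bar x_e^0\ge w/2$, so for quiet noise
$$
M(s)\le4w^{-2}ND(t)\qquad(0<t\le s).\tag{B1}
$$

Take $c=\delta^2/[16(p+2)]$ and write $q=q(nT)$. In the range of the theorem, $n^pq\le A$, $Nq\le A$ and $q\le Ae^{-c/\sigma^2}$.

### 2. A coupling

**Lemma 3.** *Fix the generators on an interval of length $\tau\ge t_0+1$. Let $\pi_\xi$ be the law, at the end of the interval, of the solution started from $\xi$. If $\xi$ has $M$ latched devices, there is a law $\tilde\pi$ such that*
$$
\|\pi_\xi-\tilde\pi\|_{\rm TV}\le q(\tau),\qquad
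\mathrm{KL}(\tilde\pi\,\|\,\pi_0)\le A\sigma^{-2}\big(M\tau+Ne^{-2\kappa\tau}\big).
$$
*Here TV is total variation distance and KL is relative entropy.*

*Proof.* Start $x$ from $\xi$ and $y$ from $0$, with the same noise, and add a control $\phi$ to the drift of $y$. The noise cancels in $x-y$. By convexity of the cube, the reflection terms never increase $\|x-y\|$ or any $|x_e-y_e|$.

Let $B$ be the set of devices not latched in $\xi$. On $[0,\tau-1]$, put $\phi_e=0$ for $e\in B$, and
$$
\phi_e=f_e(x)-f_e(y)+\mathrm{sgn}(x_e-y_e)\qquad\text{for }e\notin B,
$$
with $\mathrm{sgn}\,0=0$. For $e\notin B$, the gap $|x_e-y_e|$ closes at rate at least one. So $y_e=x_e$ from time $1$ on. Each of these $M$ controls is bounded by a constant.

If the noise is quiet, (F1) gives $x_e,y_e\le x_*$ for $e\in B$ on $[t_0,\tau-1]$. Lemma 1 then gives, at time $\tau-1$,
$$
\|x-y\|\le\Delta:=\sqrt N\,e^{-\kappa(\tau-1-t_0)} .
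$$
If this inequality fails, put $\phi=0$ on the last unit of time. If it holds, put
$$
\phi=f(x)-f(y)+\Delta\,\frac{x-y}{\|x-y\|}
$$
until the two states meet, and $\phi=0$ afterwards. The distance now decreases at rate at least $\Delta$, so $y(\tau)=x(\tau)$. By Lemma 1, $\|\phi\|\le A\Delta$ during this step.

Let $\tilde\pi$ be the law of $y(\tau)$. The two endpoints agree whenever the noise is quiet, which proves the first bound.

The process $y$ solves (3) from $0$ with $W$ replaced by $W+\sigma^{-1}\int\phi\,ds$. The control is bounded and adapted. By Girsanov's theorem, the law of this shifted noise has relative entropy at most $(2\sigma^2)^{-1}\mathbb E\int\|\phi\|^2ds$ with respect to Wiener measure. Applying the solution map cannot increase relative entropy, and the second bound follows. ∎

### 3. The capacity bounds

For a target $Y$, let $\hat Y(\xi)=\mathbb E[Y\mid x(nT)=\xi]\in[-1,1]$. This is the best readout of any kind. Hence
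$$
C[Y]\le\mathbb E\,\hat Y^2=\mathbb E[Y\hat Y],
$$
with $\hat Y$ evaluated at $x(nT)$.

Given a lag $k$, put $s=(n-k)T$. Let $x'$ be the state at time $nT$ of a copy restarted from $0$ at time $s$ and given the same later input. It is independent of $u_1,\dots,u_{n-k}$.

*Part (a).* Take $k=\max I$. Then $\mathbb E[Y_I\hat Y_I(x')]=0$, by averaging over $u_{n-k}$. Under either hypothesis of (a), $M(s)=0$ except with probability $q$.

Condition on the input and on $x(s)$. Lemma 3 with $\tau=kT$, together with Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, gives
$$
C[Y_I]\le A\sigma^{-1}\sqrt N\,e^{-\kappa kT}+4q .
$$
For $kT<t_0+1$ this holds trivially after increasing $A$.

At most $(k+1)^{p-1}$ sets $I$ of size $p$ have maximum $k$. Therefore
$$
\mathcal C_p\le\sum_{k\ge0}(k+1)^{p-1}\min\{1,A\sigma^{-1}\sqrt Ne^{-\kappa kT}\}+4n^pq ,
$$
which gives (6).

*Part (b).* Take the least $k$ with $kT\ge t_0+1+\kappa^{-1}\ln N$. Then $kT\le A\ln(2N)$, so we may assume that $t\le s$.

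Apply Lemma 3 conditionally on the input $u$ and on $x(s)$. This yields a random state $\tilde x$ that equals $x(nT)$ except with probability $q$. By convexity, the relative entropy of $(u,\tilde x)$ with respect to $(u,x')$ is at most
$$
\mathcal K=A\sigma^{-2}\big[kT\,\mathbb EM(s)+1\big].
$$

Write $Y_m$ for $Y_{\{m\}}$, and define
$$
G(u,\xi)=\sum_{m=k}^{n-1}\Big[Y_m\hat Y_m(\xi)-\tfrac12\hat Y_m(\xi)^2\Big].
$$
The $Y_m$ in this sum are independent fair signs, independent of $x'$. Since $\cosh a\le e^{a^2/2}$, we have $\mathbb Ee^{G(u,x')}\le1$. The Donsker-Varadhan inequality $\mathbb E_QG\le\mathrm{KL}(Q\|Q')+\ln\mathbb E_{Q'}e^G$ then gives $\mathbb EG(u,\tilde x)\le\mathcal K$.

Each term of $G$ lies in $[-3/2,1/2]$, so replacing $\tilde x$ by $x(nT)$ costs at most $2nq$. Also, $\mathbb EG(u,x(nT))\ge\frac12\sum_{m\ge k}C[Y_m]$. Hence
$$
\mathcal C_1\le k+2\mathcal K+4nq .
$$
By (B1), $\mathbb EM(s)\le4w^{-2}N\,\mathbb ED(t)+Nq$. This proves (7).

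*Part (c).* For quiet noise, both replicas lie in $[0,x_*]^N$ after time $t_0$. By Lemma 1,
$$
\int_0^t\|x-x^0\|\,ds\le\sqrt N\,(t_0+1/\kappa),
$$
so $D(t)\le(t_0+1/\kappa)^2/t^2$. ∎

## Appendix C: Proof of Theorem 2

### 1. The waveform

For a cell, write $z=1-x$ and $R=\rho+\chi z$, and recall that $\rho=V_c$. The drift of $z$ is
$$
\frac{g(1-z)-v}{R}=F(z)+\frac{V_c-v}{R},\qquad F(z)=1-z-\frac{\rho}{\rho+\chi z}.\tag{C1}
$$
We have $F(0)=0$, and on $[0,1]$,
$$
F'(z)\le F'(0)=\lambda:=(2\chi-1)/\rho>0 .
$$
Define
$$
H=\frac{V+V_c}{2},\qquad\Gamma(z)=\frac H\rho-\frac H{\rho+\chi z}.
$$
The function $\Gamma$ is increasing, with $\Gamma(0)=0$.

Fix $\zeta>0$ so small that
$$
6\zeta\le H-V_c,\qquad 8\zeta\le1-x_*,\qquad F(z)\ge\tfrac34\lambda z\ \text{ on }[0,\zeta].
$$
Then put
$$
t_1=\frac{\rho\zeta}{8V},\qquad\gamma=\Gamma(\zeta/4),\qquad h_1=\min\Big\{\frac\gamma2,\frac{\lambda\rho\gamma t_1}{48}\Big\},\qquad\eta'=3^{-p}\sqrt{\eta/2}.
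$$

Let $\epsilon=1/K$ be small, and let $\delta=\epsilon^3$. The constants in $O(\cdot)$ do not depend on $\epsilon$, $L$, the input or the state. With time measured from the start of a phase, the waveform is
$$
U(t)=V_c+\epsilon\Big[2+\frac{2H}{\rho}-h(t)\Big],\qquad
h(t)=\begin{cases}\gamma/2,&t<t_1,\\-h_1,&t\ge t_1.\end{cases}
$$
For small $\epsilon$ we have $0<U<V$. All electrode potentials then lie in $[-V/2,V/2]$, so the load is at most $V$.

To fix the length of a phase, let $Z$ solve
$$
\dot Z=\Phi(Z,t):=F(Z)+\frac{\epsilon}{R}\Big[h(t)-\frac{2\chi Z}{R}\Big],\qquad Z(0)=0,
$$
where $R=\rho+\chi Z$. Let $T_0$ be the first time at which $Z=\zeta$. On $[0,1]$ we have $\partial_Z\Phi\le\Lambda:=\lambda+O(\epsilon)$. Hence $Z(t)\le O(\epsilon)e^{\Lambda t}$, and $T_0\to\infty$ as $\epsilon\to0$.

On $[0,t_1]$ we have $\dot Z\ge\epsilon\gamma/2$, so $Z(t_1)\ge\epsilon\gamma t_1/2$. By the choice of $h_1$, this gives $\epsilon h_1/\rho\le\lambda Z(t_1)/24$. Therefore, on $[t_1,T_0]$,
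$$
\dot Z\ge\Big(\tfrac34\lambda-O(\epsilon)-\tfrac1{24}\lambda\Big)Z\ge\tfrac23\lambda Z .
$$
It follows that
$$
T_0\le\frac{3}{2\lambda}\ln\frac1\epsilon+O(1),\qquad e^{\Lambda T_0}=O(\epsilon^{-3/2}).\tag{C2}
$$

Until the final estimate, we assume that the noise is quiet for the whole run, including priming.

### 2. The circuit equations

Write the potential of node $j$ as $(-1)^j(V/2-d_j-\nu_j)$, and let $G_j\ge K$ be the conductance of its lead. Kirchhoff's laws give
$$
G_j\nu_j=i_j+i_{j+1},\qquad v_j=U_j-\nu_{j-1}-\nu_j ,
$$
where currents of nonexistent cells are zero. The currents are bounded by the maximum principle. So in every state, and also during priming,
$$
\nu_j=O(\epsilon),\qquad v_j=U_j+O(\epsilon).\tag{C3}
$$

A lead device therefore has drift at most $A_1\epsilon-x$, for a constant $A_1$. Apply Lemma 2 with $a=(A_1+1)\epsilon$, $a'=1$ and $\mu=\epsilon$. After a time $2/\epsilon=2K$, all lead devices have $x=O(\epsilon)$, and they keep this bound. We then call the leads **settled**.

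Settled leads have $G_j=K(1+O(\epsilon))$. Consequently,
$$
v_j=U_j-\epsilon\Big[\frac{U_{j-1}}{R_{j-1}}+\frac{2U_j}{R_j}+\frac{U_{j+1}}{R_{j+1}}\Big]+O(\epsilon^2)
$$
for each cell other than the guards.

An active cell has $U_j=U$. Its two neighbours are passive, with $U_{j\pm1}=H+O(\epsilon)$. Denote their states by $z_-$ (left) and $z_+$ (right). Substituting in (C1), the drift of an active cell is
$$
\Phi(z,t)-\frac{\epsilon}{R}\big[\Gamma(z_-)+\Gamma(z_+)\big]+O(\epsilon^2).\tag{C4}
$$

### 3. One phase

**Lemma 4.** *For small $\epsilon$ and settled leads, the following hold in each phase.*

*(i) A passive cell with $z(0)\le2\zeta$ has $z\le z(0)+\delta$ throughout, and $z(T_0)\le\delta$. If its nominal voltage is $V$ and $V>V_c^*$, then $z(T_0)\le\delta$ for every $z(0)$.*

*(ii) An active cell with $z(0)\le\delta$ has $z\le2\zeta$ throughout, whatever the states of the other cells.*

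*(iii) If in (ii) we have $z_\pm(0)\le\delta$, then $|z(T_0)-\zeta|\le\eta'\zeta$.*

*(iv) If in (ii) we have $\zeta/2\le z_-(0)\le2\zeta$, then $z(T_0)\le\delta$.*

*Proof.* (i) By (C3), a passive cell has $v\ge H-O(\epsilon)$. For $z\le3\zeta$,
$$
g(1-z)\le V_c+z\le V_c+(H-V_c)/2 .
$$
The drift is therefore at most $-(H-V_c)/4$ on $[0,3\zeta]$. If the nominal voltage is $V>V_c^*$, the drift is at most $-(V-V_c^*)/2$ on all of $[0,1]$. Apply Lemma 2 with $a=0$, and use $T_0\to\infty$.

(ii) Consider an interval on which $z>Z$. At its left end, $z-Z\le\delta$. Within it, $z$ is not reflected at $0$. Since $\Gamma\ge0$, (C4) shows that the drift of $z-Z$ is at most $\Lambda(z-Z)+O(\epsilon^2)$. Gronwall's inequality and (C2) give
$$
z-Z\le\big[\delta+O(\epsilon^2)T_0+\delta(1+T_0)\big]e^{\Lambda T_0}=O\big(\epsilon^{1/2}\ln(1/\epsilon)\big).
$$
Since $Z\le\zeta$, the claim follows.

(iii) By (i), $z_\pm\le2\delta$ throughout the phase. The $\Gamma$ terms in (C4) are then absorbed in $O(\epsilon^2)$. On an interval where $z<Z$, there is no reflection at $1$, and reflection at $0$ only reduces $Z-z$. The argument of (ii) therefore gives the same bound for $Z-z$. Finally, $Z(T_0)=\zeta$.

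(iv) By (i), the left neighbour stays below $3\zeta<1$. Its drift is at least $-V/\rho$. So on $[0,t_1]$,
$$
z_-\ge\zeta/2-t_1V/\rho-\delta(1+t_1)\ge\zeta/4 .
$$
Hence $h-\Gamma(z_-)-\Gamma(z_+)\le-h_1$ throughout the phase. For $z\le\epsilon^{3/2}$, the drift (C4) is at most
$$
\lambda\epsilon^{3/2}-\epsilon h_1+O(\epsilon^2)\le-\epsilon h_1/2 .
$$
Lemma 2 with $a=0$ and $a'=\epsilon^{3/2}$ gives $z(T_0)\le\delta$. ∎

### 4. Priming and readout

Call the network **ready** at the start of a phase if:

- the leads are settled;
- the cells active in the previous phase have $z\le2\zeta$;
- all other cells have $z\le\delta$.

No cell is active in two consecutive phases. By Lemma 4(i) and (ii), a ready network therefore stays ready.

During priming, (C3) shows that the drift of each cell's $z$ is at most $-(V_p-V_c^*)/2$ on $[0,1]$. By Lemma 2, all cells have $z\le\delta$ at time $0$, and the leads are settled. A primed network is thus ready at time $0$.

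Now suppose that $V>V_c^*$ and the initial state is arbitrary. The leads settle within $\lceil2K/T\rceil$ periods. In the next period, every cell, including the guards, has a phase at nominal voltage $V$. It ends that phase with $z\le\delta$. Parts (i) and (ii) of Lemma 4 apply to it from then on, regardless of the other cells. So the network is ready after $n_0=\lceil2K/T\rceil+1$ periods.

At the end of a phase, give a cell the value $0$ if $z\le\delta$, and the value $1$ if $|z-\zeta|\le\eta'\zeta$. In a ready network, Lemma 4 says two things:

- A passive cell ends the phase with value $0$.
- An active cell ends the phase with the negation of its left neighbour's previous value, whenever that value is defined.

Let $y_l(n)$ be one minus the value of cell $4l$ at time $nT$. The guard is always passive, so $y_0=1$.

In phase 1 of period $n$, cell $4l-3$ receives the value $u_n\,y_{l-1}(n-1)$ if $l\in J$, and $y_{l-1}(n-1)$ otherwise. The next three phases negate this value three times while moving it to cell $4l$. So $y_l(n)$ equals the value received by cell $4l-3$. By induction on $l$, once the network has been ready for $l$ periods,
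$$
y_l(n)=\prod_{m\in J,\ m\le l}u_{n-l+m}.\tag{C5}
$$

The affine readout $1-(1-x_{4l})/\zeta$ differs from $y_l(n)$ by at most $\eta'$ for quiet noise. For arbitrary noise, it differs from the right side of (C5) by at most $1/\zeta$.

Let $I'\subset\{0,\dots,L-1\}$ satisfy $1\le|I'|\le p$. Choose
$$
l=1+\max I',\qquad J=\{l-k:k\in I'\}.
$$
This pattern is present in $\mathcal N(L,p)$, and (C5) equals $\prod_{k\in I'}u_{n-k}$.

Each $Y_I$ with $|I|\le p$ is a combination of these monomials and a constant. The absolute values of the coefficients sum to at most $3^p$. Removing the assumption of quiet noise, we obtain
$$
1-C[Y_I]\le9^p\big[\eta'^2+\zeta^{-2}q(2K+nT)\big].
$$

Take $c=\delta^2/64$, and then $\sigma_0$ small. By (A1), in the range of the theorem,
$$
q(2K+nT)\le e^{-c/\sigma^2}\le\zeta^2\eta'^2 .
$$
Thus $C[Y_I]\ge1-\eta$. There are $\binom Lp\ge(L/p)^p$ targets of order $p$, so (5) gives (8). This proves (a) and (b).

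For (c), note that every cell of the primed network has $x\ge1-3\zeta$ at all times. For small $\epsilon$, our quiet noise is also quiet in the sense of Appendix B. By (F2), the replica $x^0$ stays below $x_*+(1-x_*)/8$. The two replicas therefore differ by at least $(1-x_*)/2$ on every cell. The cells make up at least a fraction $1/(2K+1)$ of the devices, which gives the bound on $D$. ∎
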